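# Optimal root finding in growing random networks with cycles, missing edges and spurious edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks in which each new vertex sends a bounded, possibly random, number of edges to earlier vertices. Endpoints are chosen with probability proportional to a function $f$ of the degree, where $c\le f(d)\le Cd^\alpha$ for some $\alpha<1$. We observe one unlabeled snapshot, in which each edge is visible with probability $p$ and a sparse random set of spurious edges has been added. For general $f$, confidence sets for the root whose size is stable in the network size were known only for trees, or when the vertices of largest degree persist. We construct such sets for every network in the class, by one near-linear time algorithm that knows none of the parameters.

For i.i.d. out-degrees we also determine the order of $\log K^*(\varepsilon)$, where $K^*(\varepsilon)$ is the smallest size achievable by any algorithm with error $\varepsilon$. If $p=1$, then $K^*(\varepsilon)=\exp(\Theta(\sqrt{\log(1/\varepsilon)}))$ when out-degree one is possible, and $K^*(\varepsilon)$ is polylogarithmic in $1/\varepsilon$ otherwise. If $p<1$ and $f(d)\to\infty$, then $K^*(\varepsilon)=\varepsilon^{-\lambda^*/f_*+o(1)}$, where $\lambda^*$ is the Malthusian rate and $f_*$ is the least attainable value of $f$. This exponent does not depend on $p$.

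**Keywords:** network archaeology; root finding algorithms; attachment functions; subcritical percolation; noisy networks.

## 1. Introduction

Records of how a network grew are rarely available. One usually has a single late snapshot, with some links missing and others wrongly recorded. Network archaeology [NK11] asks what such a snapshot says about the past, and its basic problem is to locate the first vertex. A good answer is a short list of candidates whose length depends on the tolerated error but not on the size of the network.

There is a rich theory of such lists for trees. For networks with cycles, the known methods rely on uniform attachment or on very large degrees of the early vertices. Here we treat general sublinear attachment, with cycles and with both kinds of observation error, and we determine how long the list must be.

### 1.1 Model definition

Fix an attachment function $f:\mathbb N\to(0,\infty)$ and positive integers $(m_j)_{j\ge2}$. The multigraph $\mathcal G_j$ has vertex set $[j]=\{1,\dots,j\}$.

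(i) $\mathcal G_2$ consists of $m_2$ edges from vertex $2$ to vertex $1$, the *root*.

(ii) $\mathcal G_{j+1}$ arises from $\mathcal G_j$ by adding vertex $j+1$ with $m_{j+1}$ edges. One after another, these edges choose a *target* $u\in[j]$ with probability proportional to $f(\text{current degree of }u)$.

We call the $m_j$ edges that arrive with $j$ its *slots*. Up to a shift of indices, this is the model of [BB21, BH23].

Now fix $p\in(0,1]$ and $\theta\ge0$. Each edge of $\mathcal G_n$ is *observed* independently with probability $p$. Each pair not joined by an observed edge then independently receives a *spurious* edge with probability $\min(1,\theta/n)$. The *snapshot* $\mathcal S_n$ is the undirected multigraph of observed and spurious edges, with its vertices relabeled uniformly at random. The two kinds of edges look the same. The noiseless case is $p=1$, $\theta=0$.

### 1.2 Centrality measures and root finding algorithms

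Earlier work on confidence sets of bounded size falls into four groups.

(i) *Trees.* Bubeck, Devroye and Lugosi [BDL17] found such sets for uniform and linear attachment trees. For uniform attachment they showed that $\exp(c\sqrt{\log(1/\varepsilon)})$ vertices are needed, and Addario-Berry et al. [AFK+24] proved a matching upper bound. For the Barabási–Albert tree the optimal size is $\varepsilon^{-1+o(1)}$ [CCL+24]. For general $f$, Jordan centrality gives bounded sets [JL16], of size polynomial in $1/\varepsilon$ [BB22].

(ii) *Degree centrality.* Under regularity assumptions, the vertices of largest degree eventually stop changing exactly when $\sum_d f(d)^{-2}<\infty$ [DM09, BB21]. In this persistent regime, Banerjee and Huang [BH23] obtained sets of polynomial size for every constant out-degree. In the non-persistent regime, which contains $f(d)=d^\alpha$ for $\alpha\le1/2$, they treated trees, and their sets grow with $n$.

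(iii) *Dense subgraphs.* Briend, Calvillo and Lugosi [BCL23] used double cycles to treat uniform recursive dags and uniform Cooper–Frieze graphs. Their bounds are superpolynomial in $1/\varepsilon$.

(iv) *Trees with spurious edges.* This model is due to Crane and Xu [CX24]. For the uniform attachment tree, Devroye, Lugosi and Maitra [DLM26] obtained size $O(\varepsilon^{-1}\log(1/\varepsilon))$, even for $\theta=o(\log n)$. They suggested that $\exp(C\sqrt{\log(1/\varepsilon)})$ might be attainable. For fixed $\theta$, Bhamidi and Sakanaveeti [BS26] obtained bounded sets by applying Jordan centrality inside the clusters of an auxiliary subcritical percolation. They announce an extension to trees with general $f$.

These results leave three questions. Can the root be confined to a bounded set when the network has cycles and degrees do not persist? If so, how small can the set be? What changes when edges are missing?

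### 1.3 Our contribution

We answer these questions for sublinear attachment. Theorem 2.2 shows that $\exp(C\sqrt{\log(1/\varepsilon)})$ candidates always suffice when no edge is missing, and it identifies when this order is optimal. Theorem 2.3 shows that missing edges make the optimal size polynomial, and it gives the exponent. Theorem 2.4 shows that the underlying centrality measure estimates the arrival time of every vertex.

The results cover the whole non-persistent setting of [BH23]. They also allow non-constant and random out-degrees, an extension proposed there.

The idea of percolating the snapshot comes from [BS26]. Subcritical clusters in uniform attachment graphs were analysed in [BBHR25]. Two further ideas are needed here. The first is a pathwise comparison of clusters, which works without identifying their growth rate. The second is a weighted search around the central vertices, which reduces the polynomial size to the optimal one.

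Section 2 states the results. Sections 3–5 develop the tools and prove Theorem 2.4. Sections 6 and 7 prove Theorems 2.2 and 2.3.

**Notation.** Constants $c,C>0$ may change from line to line. They may depend on the model and on parameters declared fixed, but never on $n$. We write $x\asymp y$ for $cy\le x\le Cy$. The degree of $u$ in $\mathcal G_j$ is $d_u(j)$, and $F_j=\sum_{u\le j}f(d_u(j))$.

### 1.4 Assumptions on attachment functions and out-degrees

We always assume the following.

**(A1)** For some $\alpha\in(0,1)$ and $C_f<\infty$, we have $1\le f(d)\le C_fd^\alpha$ for all $d$.

**(A2)** For some integer $m$, we have $m_j\le m$ for all $j$. The sequence is deterministic or is sampled in advance.

Multiplying $f$ by a constant does not change the model, so the lower bound in (A1) only requires $\inf f>0$. No monotonicity is assumed. Put $\beta=\alpha/(1-\alpha)$. For optimality we also use:

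**(A3)** The $m_j$ are i.i.d. copies of a random variable $M$.

Under (A3), let $m_-$ be the least possible value of $M$ and let $f_*=\inf_{d\ge m_-}f(d)$. For $\lambda>0$ define
$$\chi_\lambda(d)=\sum_{l\ge d}\prod_{r=d}^l\frac{f(r)}{\lambda+f(r)}.$$
The product is at most $\exp(-c(l-d+1)l^{-\alpha})$, so $c\le\chi_\lambda(d)\le Cd$ for fixed $\lambda$. As a function of $\lambda$, $\chi_\lambda(d)$ decreases continuously from $\infty$ to $0$. The *Malthusian rate* $\lambda^*$ is the unique solution of
$$\mathbb E\,\chi_{\lambda^*}(M)=\mathbb E M.\tag{1.1}$$
For $M\equiv1$ this is the usual definition.

## 2. Main results

**Definition 2.1.** A *root finding algorithm with budget $K$* is a possibly randomized rule that returns at most $K$ vertices of $\mathcal S_n$. The *optimal budget* $K^*(\varepsilon)$ is the least $K$ for which some such rule satisfies
$$\liminf_{n\to\infty}\mathbb P(\text{the root is returned})\ge1-\varepsilon.$$
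The rule may depend on $n$ and on all parameters of the model.

Our upper bounds use the following centrality measure. Retain each edge of $\mathcal S_n$ independently with probability $q$, and call the resulting components *clusters*. The *branches* at $v$ are the components that remain when $v$ is deleted from its cluster. Let
$$\Psi_k(v)=\text{the number of vertices in the $k$-th largest branch at }v,$$
with $\Psi_k(v)=0$ if there are fewer than $k$ branches. Let $R(v)$ be the rank of $v$ in decreasing order of $\Psi_k$, with ties broken by the labels of the snapshot.

**Algorithm $\mathcal A_K$.** Let $L=\lfloor\log K\rfloor$. For each triple $(1/q,k,T)\in[L]^3$:

1. Compute the ranks $R$ for the parameters $q$ and $k$.
2. Give each vertex $v$ the cost $1+\log\max\{1,T^{-1}\log R(v)\}$.
3. Let $\operatorname{dist}(v)$ be the least total cost of the vertices on a path in $\mathcal S_n$ from a vertex of rank at most $e^T$ to $v$.
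4. Select the $\lfloor K/L^3\rfloor$ vertices with smallest $\operatorname{dist}$, or all vertices if there are fewer.

The output $\mathcal A_K$ is the set of all selected vertices, and it has size at most $K$. Branch sizes can be read from the block decomposition, and distances are found by Dijkstra's algorithm. On a snapshot with $O(n)$ edges the running time is $O(n\log n\log^3K)$.

### 2.1 All edges observed

**Theorem 2.2.** *Let $p=1$ and $\theta\ge0$.*

*(i) For all $n\ge2$ and $K\ge1$,*
$$\mathbb P(1\notin\mathcal A_K)\le C\exp\big(-c(\log K)^2\big).$$

*(ii) If (A3) holds and $\mathbb P(M=1)>0$, then $\log K^*(\varepsilon)\asymp\sqrt{\log(1/\varepsilon)}$ as $\varepsilon\to0$.*

*(iii) If (A3) holds and $\mathbb P(M=1)=0$, then $\log K^*(\varepsilon)\asymp\log\log(1/\varepsilon)$ as $\varepsilon\to0$.*

Part (i) is the main assertion. Part (iii) is much easier, because the first three vertices then span an unusually dense multigraph, which can be searched for as in [BCL23]. We include it to show that the hypothesis of (ii) is necessary.

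### 2.2 Missing edges

**Theorem 2.3.** *Let $0<p<1$ and $\theta\ge0$.*

*(i) For all $n\ge2$ and $K\ge1$, we have $\mathbb P(1\notin\mathcal A_K)\le CK^{-c}$.*

*(ii) Assume (A3). Suppose either that $f(d)\to\infty$, in which case put $\kappa=f_*$, or that $f\equiv1$, in which case put $\kappa=p$. Then*
$$K^*(\varepsilon)=\varepsilon^{-\lambda^*/\kappa+o(1)}\qquad\text{as }\varepsilon\to0.$$
*The algorithm $\mathcal A_K$ attains this exponent:*
$$\sup_n\mathbb P(1\notin\mathcal A_K)\le K^{-\kappa/\lambda^*+o(1)}.$$

For uniform attachment, $\lambda^*=1/\mathbb EM$, so the exponent of $1/\varepsilon$ is $1/(p\,\mathbb EM)$.

### 2.3 Arrival times

**Theorem 2.4.** *Let $0<p\le1$ and $\theta\ge0$. There is $q_0>0$ with the following property. For every $q\in(0,q_0]$ and $\eta\in(0,1/2]$ there are $k,c,C$ such that, for all $i\le n$,*
$$\mathbb P\big(i^{1-\eta}\le R(i)\le i^{1+\eta}\big)\ge1-Ci^{-c}.$$

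**Remark 2.5.**

(a) For noiseless trees in the persistent regime, [BH23] found that degree centrality needs $\varepsilon^{-\lambda^*/f_*+o(1)}$ candidates. By Theorem 2.2, this is far from optimal for sublinear $f$. By Theorem 2.3, the same exponent is optimal among all algorithms as soon as a positive fraction of the edges is lost. The convergence of $\sum f(d)^{-2}$ plays no part in either theorem.

(b) For $f\equiv1$ and $m=1$, Theorem 2.2 gives the size suggested in [DLM26], for fixed $\theta$ and by a different algorithm.

(c) We do not determine the constants implicit in Theorem 2.2. Linear attachment, unbounded out-degrees and growing $\theta$ are not covered. For noiseless trees, finer results on arrival times appear in [BGLS24, BBJ26].

### 2.4 Outline of proof techniques

1. Section 3 bounds the probability of a given subgraph. For small $q$, it follows that the cluster volumes have a bounded empirical ninth moment, with very high probability.

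2. Section 4 follows the part of a cluster that grows by absorbing small clusters, which we call a *territory*. All territories approximately obey one linear recursion with random coefficients. Solving the adjoint recursion along the realized process gives a common growth factor.

3. Section 5 shows that an early vertex is likely to have $k$ large branches. A late vertex can acquire them only through many rare collisions. Moreover, the probability that $\ell$ given early vertices are all badly ranked has an exponent proportional to $\ell$. So the root is cheaply connected to a highly ranked vertex, while few vertices have such a connection.

4. The lower bounds in Sections 6 and 7 compare different histories that produce the same snapshot.

## 3. Subgraph counts and percolation clusters

In Sections 3–5 we condition on $(m_j)$, and the constants are uniform over sequences satisfying (A2).

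We generate the spurious edges from an independent Erdős–Rényi graph. Its edges are revealed in uniformly random order, and those parallel to an observed edge are discarded. We condition on its number of edges, written $n'-n$, and assume $n'-n\le\theta n$. This fails with probability at most $Ce^{-cn}$. That term is absorbed in all our upper bounds, since $n\ge i$ in Theorem 2.4 and $\mathcal A_K$ returns every vertex unless $n>K/L^3$.

The step from $j$ to $j+1$ adds a vertex if $j<n$ and reveals an Erdős–Rényi edge if $n\le j<n'$. This defines $\mathcal G_j$ for all $j\le n'$. Degrees count only true edges, so $d_u(j)=d_u(n)$ for $j\ge n$.

An edge is *open* if it belongs to the snapshot and is retained. Let $\mathcal H_j$ be the open subgraph of $\mathcal G_j$. Let $\mathcal F_j$ be the history up to time $j$, including which edges are observed and retained.

While vertex $j+1$ attaches, the total weight of $[j]$ lies between $j$ and $2mC_fj$. Given $\mathcal F_j$ and the earlier slots, a slot of $j+1$ therefore satisfies
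$$\frac1{2mC_fj}\le\mathbb P(\text{its target is }u\mid\text{past})\le\frac{Cd_u(j)}j.\tag{3.1}$$
For $j\ge n$, the next step joins a given pair with conditional probability at most $C/j^2$.

We use Azuma's inequality and two results of Freedman [F73, F75]. Let $X_j\in[0,1]$ be adapted, and put $S=\sum X_j$ and $V=\sum\mathbb E[X_j\mid\mathcal F_{j-1}]$. Then for $x,y>0$,
$$\mathbb P(S\ge x,\ V\le y)\le(ey/x)^x,\qquad\mathbb P(S\le y/2,\ V\ge y)\le e^{-y/8}.\tag{3.2}$$
If a martingale $S$ starts at $0$, has increments bounded by $b$, and has total conditional variance at most $v$, then
$$\mathbb P(|S|\ge x)\le2\exp\big(-x^2/(2v+2bx)\big).\tag{3.3}$$

### 3.1 Subgraph probabilities

Put
$$\omega(u,v)=\frac{(1+|\log(u/v)|)^\beta}{\max(u,v)}.$$
The next lemma is a sublinear analogue of the subgraph bound of Bollobás and Riordan [BR04]. Its constants do not depend on $q$.

**Lemma 3.1.**

*(i) For $u\vee2\le j\le n$, we have $\mathbb E[\exp(d_u(j)^{1-\alpha})\mid\mathcal F_{u\vee2}]\le C(j/u)^C$.*

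*(ii) Let $\mathcal T$ be a loopless multigraph on a subset of $[n]$, with degrees $\Delta_u$ and with $r$ designated edges. The probability that $\mathcal G_{n'}$ contains $\mathcal T$ with the designated edges open is at most*
$$q^r\prod_u\Delta_u^{\beta\Delta_u}\prod_{uv\in\mathcal T}C\omega(u,v).$$

*Proof.* For (ii), sum over the ways of assigning distinct slots or spurious steps to the edges of $\mathcal T$. Each edge has at most $m$ possible slots. An edge assigned to a spurious step contributes at most $\theta n\cdot C/n^2\le C\omega(u,v)$. Slots of vertex $2$ can be ignored, since $\omega(1,2)\ge1/2$. Retention is independent and gives the factor $q^r$.

It remains to bound the probability that given slots $e_1,\dots,e_N$, belonging to vertices $v_i\ge3$, have given targets $u_i$. Let $\tilde{\mathbb P}$ be the law under which these slots are forced to choose these targets and all other slots behave as usual. Let $d_i$ be the degree of $u_i$ just before $e_i$ attaches. The probability in question is at most
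$$\tilde{\mathbb E}\prod_i\frac{2C_fd_i^\alpha}{v_i}.$$
Put $\vartheta_i=[\Delta_{u_i}(1+\log(v_i/u_i))]^{-1}$. Since $x^\beta\le(\beta/\vartheta)^\beta e^{\vartheta x}$, we have
$$d_i^\alpha\le C\vartheta_i^{-\beta}\exp(\vartheta_id_i^{1-\alpha}).$$
So it suffices to prove $\tilde{\mathbb E}e^Z\le C^N$ for $Z=\sum_i\vartheta_id_i^{1-\alpha}$.

We accumulate $Z$ as the degrees grow, using $(d+1)^{1-\alpha}-d^{1-\alpha}\le d^{-\alpha}$. Initial degrees contribute at most $mN$. Forced slots contribute at most $\sum_i\vartheta_i\Delta_{u_i}\le N$.

Consider an unforced slot of vertex $j+1$. Let $\Theta_u\le1$ be the sum of the $\vartheta_i$ with $u_i=u\le j<v_i$. If $u$ has degree $d$, the slot chooses it with probability at most $C_fd^\alpha/j$, and then adds at most $\Theta_ud^{-\alpha}$ to $Z$. The exponential of the increment thus has conditional mean at most $\exp(2C_f\sum_u\Theta_u/j)$. The product of these deterministic bounds is at most
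$$\exp\Big(2mC_f\sum_i\vartheta_i\sum_{u_i\le j<v_i}\frac1j\Big)\le C^N.$$
This proves (ii). The same calculation with one term, $\vartheta=1$ and no forced slots proves (i). ∎

We will build forests by adding paths. Suppose a path meets $\mathcal T$ only in its first vertex $x$. Since $(\Delta+1)^{\Delta+1}\le e(\Delta+1)\Delta^\Delta$, adding it multiplies the bound in (ii) by at most
$$(\Delta_x+1)^\beta\prod_{uv\text{ on the path}}C\omega(u,v),\tag{3.4}$$
together with a factor $q$ for each new designated edge.

**Lemma 3.2.** *Let $\gamma:[0,\infty)\to(0,1/2]$ be nonincreasing, and put $\varphi(x)=\int_0^x\gamma$. For all $u\ge1$,*
$$\sum_{v\ne u}\omega(u,v)\,\gamma(\log v)^{\beta+2}e^{-\varphi(\log v)}\le Ce^{-\varphi(\log u)},$$
*where $C$ depends only on $\beta$.*

*Proof.* Multiply each term by $e^{\varphi(\log u)}$. For $v>u$ put $z=\log(v/u)$, so that $\varphi(\log v)-\varphi(\log u)\ge\gamma(\log v)z$. Since $\gamma^{\beta+2}e^{-\gamma z}\le C(1+z)^{-\beta-2}$, these terms sum to at most
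$$C\sum_{v>u}\frac1{v(1+\log(v/u))^2}\le C.$$
The terms with $v<u$ sum to at most $u^{-1}\sum_{v<u}(1+\log(u/v))^\beta(u/v)^{1/2}\le C$. ∎

### 3.2 Regular times

At time $j$, write $\operatorname{vol}(S)=\sum_{u\in S}d_u(j)\ge|S|$, and let $D_j=(\log j)^{3/(1-\alpha)}$. Call $j$ *regular* if
$$\max_ud_u(j)\le D_j\qquad\text{and}\qquad\sum_{\mathcal C\text{ cluster of }\mathcal H_j}\operatorname{vol}(\mathcal C)^9\le C_0j.$$
Let $\Omega_i$ be the event that every time in $[i,n']$ is regular.

**Lemma 3.3.** *There are $q_0\in(0,1/9]$ and $C_0$ such that $\mathbb P(\Omega_i^c)\le C\exp(-c\log^3i)$ for all $q\le q_0$ and $i\ge2$.*

*Proof.* By Lemma 3.1(i), the degree condition fails at time $j$ with probability at most $Cj^Ce^{-\log^3j}$.

For the volumes we use a tree-graph expansion in the manner of [AN84]. Let $\mathcal C^+$ consist of $\mathcal C$ and all vertices of $\mathcal G_j$ that have a slot with target in $\mathcal C$. Every true edge meeting $\mathcal C$ is a slot of a vertex of $\mathcal C^+$, so $\operatorname{vol}(\mathcal C)\le2m|\mathcal C^+|$. Put
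$$Y=\sum_{\mathcal C}|\mathcal C^+|^9,\qquad\gamma=\frac1{20},\qquad t=\lfloor j^{\gamma/(1+\beta)}\rfloor.$$
We show that $\mathbb EY^t\le(Cj)^t$. Markov's inequality then gives $\mathbb P(Y>eCj)\le e^{-t}$, and summing over $j\ge i$ proves the lemma.

The variable $Y^t$ counts sequences of $t$ blocks $(z;x_1,\dots,x_9)$, where $z$ is the smallest vertex of a cluster $\mathcal C$ and $x_1,\dots,x_9\in\mathcal C^+$. Each $x_l$ is reached from $z$ by a path whose vertices are at least $z$ and whose edges are open, except possibly the last. We build a forest one block at a time.

- If the nine paths avoid the current forest, the block is *free*. Add $z$. Then, for each path in turn, add the part after its last visit to the forest built so far.
- Otherwise the block is *tied*. The union of its paths is connected and meets the forest. Join each of $z,x_1,\dots,x_9$ in turn to the forest by a shortest path inside this union.

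Paths of length zero are allowed. Each added path has at most nine edges that are not open. The list of added paths determines the sequence of blocks.

Iterating Lemma 3.2 with constant $\gamma$ shows that the sum of $\prod\omega$ over paths of length $s$ from $x$ inside $[j]$ is at most $C^s(j/x)^\gamma$. Now fix the types of the blocks, the lengths of the paths, and which edges are required to be open. Let $S$ be the total length.

In a free block of total length $s'$, each path starts at one of at most $1+s'\le2^{s'}$ vertices. These vertices are at least $z$ and have bounded degree in the forest. In a tied block, each path starts at one of at most $t+S\le te^{S/t}$ vertices, each of degree at most $20t$. All the factors $2^{s'}$ and $e^{S/t}$ multiply to at most $C^S$.

By (3.4), a path of length $s$ therefore contributes $C^sq^{(s-9)_+}$, multiplied by $C(j/z)^\gamma$ in a free block and by $Ct^{1+\beta}j^\gamma$ in a tied block. The choice of open edges only changes $C$. The sum over $s$ converges if $q_0$ is small. Hence
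$$\mathbb EY^t\le\Big(C\sum_{z\le j}(j/z)^{9\gamma}+C(t^{1+\beta}j^\gamma)^{10}\Big)^t\le(Cj)^t.\qquad∎$$

## 4. Territories tracking cluster growth

Fix $q\le q_0$, put
$$\rho=\frac{pq(1-q)^m}{2mC_f},$$
and fix $\zeta\in(0,\rho]$. Constants may now depend on $q$ and $\zeta$.

### 4.1 Territories and collisions

Let $w\le n$. Let $U\subset[w]$ be an $\mathcal F_w$-measurable set with $|U|\le\sqrt w$ that meets the cluster of $w$ in $\mathcal H_w$. The probability bounds in this section hold conditionally on $\mathcal F_w$.

The *territory of $w$ anchored at $U$* is an increasing sequence of sets $(\Gamma_j)_{w\le j\le n'}$, starting from $\Gamma_w=\{w\}$. Write
$$a_j=\max(|\Gamma_j|,j^\zeta).$$
A cluster of $\mathcal H_j$ is *blocked* if it meets $U$ or has volume greater than $a_j^{1/4}$.

For $j<n$, the *contacts* of the step from $j$ to $j+1$ are the targets of the open slots of $j+1$, listed with multiplicity. For $j\ge n$, they are the two ends of the new edge, if an open edge is added. There are three cases.

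- If no contact lies in $\Gamma_j$, the territory is unchanged.
- If one contact lies in $\Gamma_j$ and all others lie in unblocked clusters, the territory absorbs those clusters and the new vertex, if there is one.
- Otherwise a *collision* occurs and the territory is unchanged.

By induction, $\Gamma_j$ is connected in $\mathcal H_j$ and contains $w$. It therefore lies in a blocked cluster.

**Lemma 4.1.** *Let $N$ be the total number of collisions.*

*(i) If $k>m(N+1)$, then $\Psi_k(w)\le|\Gamma_{n'}|$.*

*(ii) Suppose that $w\notin U$, that $w$ has exactly one open slot, and that its target is $u\in U$. If $N=0$, then $\Gamma_{n'}$ is a branch at $u$.*

*Proof.* Just after a vertex is absorbed, all its open edges lie inside the territory. So an open edge leaving $\Gamma_{n'}$ is either a slot of $w$ or was created in a collision. This proves (ii), since no vertex of $U$ is ever absorbed.

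It also shows that at most $m(N+1)$ open edges leave $\Gamma_{n'}$. A branch at $w$ that is not contained in $\Gamma_{n'}$ contains the outer end of one of these edges. This proves (i). ∎

### 4.2 A common linear recursion

Let $x_j(d)$ be the number of vertices of $\Gamma_j$ with degree $d$, and let $\mathbf e_d$ be the $d$-th unit vector. For $u\le j<n$, let $\nu_u$ be the vector that counts the vertices in the cluster of $u$ by degree, after the degree of $u$ has been raised by one. Define
$$\delta_j=\frac{m_{j+1}}{F_j},\qquad b_j=pq\Big(\mathbf e_{m_{j+1}}+pq(m_{j+1}-1)\sum_{u\le j}\frac{f(d_u(j))}{F_j}\nu_u\Big),$$
$$\mathcal L_jx=\sum_df(d)x(d)\,(\mathbf e_{d+1}-\mathbf e_d+b_j).$$
These objects do not depend on the territory. The vector $b_j$ is nonnegative and supported on $[mj]$. Moreover,
$$\frac1{2mC_fj}\le\delta_j\le\frac mj,\qquad\|b_j\|_1\ge pq,\qquad\sum_dd\,b_j(d)\le C\ \text{ if $j$ is regular}.\tag{4.1}$$
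The last bound follows from $\sum_{\mathcal C}\operatorname{vol}(\mathcal C)^2\le C_0j$.

**Lemma 4.2.** *Let $j\ge w$ be regular and sufficiently large.*

*(i) The conditional probability of a collision in the next step is at most $CD_jj^{-1-\zeta}$.*

*(ii) If $j<n$, then $\big\|\mathbb E[x_{j+1}-x_j\mid\mathcal F_j]-\delta_j\mathcal L_jx_j\big\|_1\le CD_j^2/j$.*

*Proof.* Write $a=a_j$ and $D=D_j$. Regularity gives $a\le Cj^{1/9}$ and $\operatorname{vol}(\Gamma_j)\le Da$. The blocked clusters have total volume at most
$$|U|a^{1/4}+C_0ja^{-2}\le Cja^{-2}.$$
A collision needs one contact in $\Gamma_j$ and another in a blocked cluster. By (3.1) and its counterpart for spurious edges, this has probability at most $C(Da/j)a^{-2}$. This proves (i).

For (ii), let $y_r$ be the target of the $r$-th slot of $j+1$. Let $d_r=d_{y_r}(j)$, and let $o_r$ indicate that the slot is open. Put $X=x_{j+1}-x_j$ and
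$$X'=\sum_r\mathbf 1_{\{y_r\in\Gamma_j\}}\Big[\mathbf e_{d_r+1}-\mathbf e_{d_r}+o_r\Big(\mathbf e_{m_{j+1}}+\sum_{r'\ne r}o_{r'}\nu_{y_{r'}}\Big)\Big].$$
Let $\mathbb Q$ be the law under which the targets are independent, with probabilities $f(d_u(j))/F_j$. Then $\mathbb E_{\mathbb Q}X'=\delta_j\mathcal L_jx_j$.

Let $B$ be the event that some target lies in $\Gamma_j$ and, among the other targets, one lies in a blocked cluster or two lie in the same cluster. Off $B$ we have $X=X'$. In all cases $\|X\|_1\le Ca^{1/4}$. Three error terms remain.

First, (3.1) gives $\mathbb P(B\mid\mathcal F_j)\le C(Da/j)(a^{-2}+j^{-1})\le CD/(aj)$. Hence $\mathbb E[\|X\|_1\mathbf 1_B\mid\mathcal F_j]\le CD/j$.

Second, work under $\mathbb Q$ and condition on $y_r\in\Gamma_j$. Then $B$ has probability at most $Ca^{-2}$. For $r'\ne r$, the variable $\|\nu_{y_{r'}}\|_1$ has bounded second moment, because $\sum\operatorname{vol}(\mathcal C)^3\le C_0j$. By Cauchy–Schwarz,
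$$\mathbb E_{\mathbb Q}[\|X'\|_1\mathbf 1_B]\le C(Da/j)a^{-1}=CD/j.$$

Third, on $B^c\cap\{X'\ne0\}$ the targets are distinct. The true conditional law and $\mathbb Q$ then differ only through the denominators, by a factor $1+O(D/j)$. This contributes at most $C(D/j)(Da/j)a^{1/4}\le CD^2/j$. ∎

In particular, for large $w$,
$$\sum_{j\ge w}\mathbf 1_{\{j\text{ regular}\}}\,\mathbb P(\text{collision in the next step}\mid\mathcal F_j)\le w^{-\zeta/2}.\tag{4.2}$$

### 4.3 The growth factor

Define $h_n\equiv1$ and, backwards in $j$,
$$h_j(d)=h_{j+1}(d)+\delta_jf(d)\big(h_{j+1}(d+1)-h_{j+1}(d)+\langle b_j,h_{j+1}\rangle\big).$$
Thus
$$\langle h_j,x\rangle=\langle h_{j+1},x+\delta_j\mathcal L_jx\rangle.\tag{4.3}$$
In the language of population dynamics, $h_j(d)$ is a reproductive value. Put
$$g_j=1+\sum_{l=j}^{n-1}\delta_l\langle b_l,h_{l+1}\rangle.$$
Both $h_j$ and $g_j$ depend on the future of the process. We use them only in pathwise inequalities.

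**Lemma 4.3.** *There is a constant $j_0$ such that $j^\rho g_j$ is nonincreasing on $[j_0,n]$, and*
$$g_j\le h_j(d)\le Cd\,g_j\qquad(j_0\le j\le n,\ d\le mj).$$
*If in addition $j<n$ is regular, then $|h_j(d)-h_{j+1}(d)|\le Cd^2g_j/j$.*

*Proof.* Choose $j_0$ so that $\delta_lf(d)\le1$ whenever $l\ge j_0$ and $d\le ml$. Freeze the values $\delta_l$. Let $Y$ be an auxiliary Markov chain with $Y_j=d$ that increases by one at step $l$ with probability $\delta_lf(Y_l)$, and write $\mathbf E$ for its expectation. Iterating the recursion gives
$$h_j(d)=1+\sum_{l=j}^{n-1}(g_l-g_{l+1})\,\mathbf Ef(Y_l).\tag{4.4}$$
Since $f\ge1$, backward induction shows that $g_l\ge g_{l+1}$ and $h_j(d)\ge g_j$. By (4.1),
$$g_j-g_{j+1}\ge\delta_jpq\,g_{j+1}\ge\rho g_{j+1}/j.$$
As $1+\rho/j\ge(1+1/j)^\rho$, the sequence $j^\rho g_j$ is nonincreasing.

Jensen's inequality gives $\mathbf EY_{l+1}\le\mathbf EY_l+(C/l)(\mathbf EY_l)^\alpha$. Hence $(\mathbf EY_l)^{1-\alpha}\le d^{1-\alpha}+C(1+\log(l/j))$, and so
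$$\mathbf Ef(Y_l)\le Cd\,(1+\log(l/j))^\beta.$$
The differences $g_l-g_{l+1}$ with $e^rj\le l<e^{r+1}j$ sum to at most $e^{-\rho r}g_j$. Summing over $r\ge0$ in (4.4) gives $h_j(d)\le Cd\,g_j$. The last assertion follows from this bound, the recursion and (4.1). ∎

**Proposition 4.4.** *Let $w$ be sufficiently large. On $\Omega_w$, outside an event of probability at most $\exp(-w^{\zeta/20})$, the following hold.*

*(i) $|\Gamma_{n'}|\le w^{2\zeta}g_w$.*

*(ii) $|\Gamma_{n'}|\ge g_s$ for every $s\in[w,n]$ with $|\Gamma_s|\ge s^\zeta$.*

*Proof.* **Step 1: the accumulated error.** For $w\le j\le n$ let
$$E_j=x_j-x_w-\sum_{l=w}^{j-1}\delta_l\mathcal L_lx_l.$$
Fix $j$, $d$ and $A\in\{2^rj^\zeta:r\ge0\}$, and consider the martingale
$$\sum_{l=w}^{j-1}\mathbf 1_{\{l\text{ regular},\ a_l\le2A\}}\big(x_{l+1}(d)-\mathbb E[x_{l+1}(d)\mid\mathcal F_l]\big).$$
Its increments are at most $CA^{1/4}$. The vector $x_l$ changes only if a target lies in $\Gamma_l$, which has probability at most $CD_jA/l$ in the steps counted. The total conditional variance is therefore at most $CD_jA^{3/2}\log j$. By (3.3), the absolute value of the martingale exceeds $A^{4/5}$ with probability at most
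$$2\exp\big(-cA^{1/10}/(D_j\log j)\big).$$
The sum of these bounds over $j\ge w$, $d\le D_j+m$ and $A$ is at most $\frac12\exp(-w^{\zeta/20})$.

On $\Omega_w$, the vector $E_j$ is supported on $d\le D_j+m$. Choose $A$ with $A\le a_j<2A$, and recall that $a_l$ is nondecreasing. Outside the exceptional event, Lemma 4.2(ii) gives
$$\sum_dd^2|E_j(d)|\le CD_j^3a_j^{4/5}+CD_j^4\log j\le a_j^{9/10}\qquad(w\le j\le n).\tag{4.5}$$

**Step 2: summation by parts.** Put $W_j=\langle h_j,x_j\rangle$, so that $W_n=|\Gamma_n|$ and $W_j\ge g_j|\Gamma_j|$. By (4.3), $W_{l+1}-W_l=\langle h_{l+1},E_{l+1}-E_l\rangle$. For $w\le s\le j\le n$ it follows that
$$W_j-W_s=\langle h_j,E_j\rangle-\langle h_s,E_s\rangle+\sum_{l=s}^{j-1}\langle h_l-h_{l+1},E_l\rangle.$$
Let $V=\max(W_s,s^\zeta g_s)$ and $V^*=\max(V,\max_{s\le l\le n}W_l)$. Since $\zeta\le\rho$, Lemma 4.3 gives $g_la_l\le V^*$ for $l\ge s$. Hence $g_la_l^{9/10}\le V^*l^{-\zeta/10}$. By (4.5) and Lemma 4.3,
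$$|W_j-W_s|\le Cs^{-\zeta/10}V^*\le V^*/4.$$
This implies $V^*\le4V/3$, and therefore
$$\big||\Gamma_n|-W_s\big|\le\tfrac13\max(W_s,s^\zeta g_s).$$

If $|\Gamma_s|\ge s^\zeta$, then $W_s\ge s^\zeta g_s$, and (ii) follows. For $s=w$ we have $W_w\le Cg_w\le w^\zeta g_w$. Also $n^\zeta=n^\zeta g_n\le w^\zeta g_w$. Hence $a_n\le2w^\zeta g_w$.

**Step 3: spurious edges.** At a regular time $j\ge n$, the ratio $(|\Gamma_{j+1}|-|\Gamma_j|)/a_j$ is at most $n^{-3\zeta/4}$. Its conditional mean is at most $Cn^{-2}\sum_{\mathcal C}|\mathcal C|^2\le C/n$. Multiply these ratios by $n^{3\zeta/4}$ and apply (3.2). Their sum over the at most $\theta n$ steps is bounded by a constant, except with probability $\exp(-n^{3\zeta/4})$. Then $a_{n'}\le Ca_n$, which proves (i). ∎

## 5. From branch sizes to confidence sets

Fix $q\le q_0$ and $\eta\in(0,1/2]$, and take $\zeta=\rho\eta/20$.

### 5.1 Ranks of early and late vertices

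**Proposition 5.1.** *There are $c,k_0>0$ such that the following holds for all large $i$. Let $k_0\le k\le c\log i$, and let $U\subset[i]$ be an $\mathcal F_i$-measurable set of size $\ell\in[k]$. Then*
$$\mathbb P\Big(\Psi_k(w)\ge\max_{u\in U}\Psi_k(u)\text{ for some }w>i^{1+\eta}\Big)\le i^{-c\ell}.$$

*Proof.* We may assume $n>i^{1+\eta}$. Each $w>i$ will carry at most two territories. We discard $\Omega_i^c$ and the exceptional events of Proposition 4.4 for all these territories. Their total probability is at most $C\exp(-c\log^3i)$, which is negligible since $\ell\le\log i$. Put $i_1=\lceil i^{1+\eta/4}\rceil$ and $i_2=\lceil i^{1+\eta/2}\rceil$.

**Late vertices.** Consider the territory of $w>i$ anchored at $\{w\}$, and let $k_0\ge32m/\zeta$. By (4.2) and (3.2), it has at least $k/(2m)$ collisions at regular times with probability at most $w^{-\zeta k/(8m)}$. The sum over $w>i$ is at most $i^{-\zeta k/(16m)}$. Outside these events, Lemmas 4.1 and 4.3 and Proposition 4.4 give, for all $w>i^{1+\eta}$,
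$$\Psi_k(w)\le w^{2\zeta}g_w\le w^{2\zeta-\rho}i_2^\rho\,g_{i_2}<g_{i_2}.\tag{5.1}$$

**Early vertices.** Call $w\in(i,i_1]$ a *sprout* if its first slot is its only open slot and has target in $U$. By (3.1), vertex $j+1$ is a sprout with conditional probability at least $\rho\ell/j$. Put
$$r=\Big\lfloor\frac{\rho\eta\ell\log i}{32}\Big\rfloor.$$
By (3.2), there are at least $4r$ sprouts with probability at least $1-e^{-r}$. Take the first $4r$, with their territories anchored at $U$.

These territories are disjoint. Indeed, none contains a vertex of $U$, so none absorbs a sprout at its birth. Each lies in a cluster that is blocked for all the others.

At most $2m$ of them collide in any one step. By (4.2) and (3.2), the probability of at least $r/(2m)$ regular steps with a collision is at most
$$(8em\,i^{-\zeta/2})^{r/(2m)}\le e^{-r}.$$
So we may assume that at most $r$ territories ever collide.

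Next condition on $\mathcal F_{i_1}$. Fix $r$ of the territories and let $Z_j\ge r$ be their total size. For $j<n$, the variable $Z_j$ increases in the next step with conditional probability at least $\rho Z_j/j$. This is because a new vertex is absorbed whenever its only contact lies in a territory. Since $(1+1/Z)^{-r}\le1-r/(2Z)$ for $Z\ge r$,
$$\mathbb E[Z_{j+1}^{-r}\mid\mathcal F_j]\le Z_j^{-r}\Big(1-\frac{\rho r}{2j}\Big).$$
Markov's inequality gives
$$\mathbb P(Z_{i_2}<r\,i_2^\zeta\mid\mathcal F_{i_1})\le\big(i_2^\zeta(i_1/i_2)^{\rho/2}\big)^r\le(Ci^{-\rho\eta/16})^r.$$
There are at most $2^{4r}$ choices of the $r$ territories. Hence, with probability at least $1-e^{-r}$, fewer than $r$ territories are smaller than $i_2^\zeta$ at time $i_2$.

At least $2r$ territories remain. By Lemma 4.1(ii) and Proposition 4.4(ii), each is a branch of size at least $g_{i_2}$ at a vertex of $U$. Some $u\in U$ has at least $2r/\ell$ of them, and $2r/\ell\ge k$ if $c$ is small. Thus $\Psi_k(u)\ge g_{i_2}$, and (5.1) completes the proof. ∎

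**Corollary 5.2.** *After increasing $k_0$ and decreasing $c$, for all large $s$ and $k_0\le k\le c\log s$,*
$$\mathbb P\big(R(w)\le w^{1-\eta}\text{ for some }w\ge s\big)\le s^{-ck}.$$

*Proof.* For $w\ge s$, let $i=\lceil w^{1/(1+\eta)}\rceil-1$. Apply Proposition 5.1 to $\lfloor i/k\rfloor$ disjoint subsets of $[i]$ of size $k$. With probability at least $1-i^{1-ck}$, each subset contains a vertex ranked above $w$. Then $R(w)>\lfloor i/k\rfloor\ge w^{1-\eta}$. Now sum over $w\ge s$. ∎

*Proof of Theorem 2.4.* Take $k=\lceil k_0\rceil$. Use Proposition 5.1 with $U=\{i\}$ and Corollary 5.2 with $s=i$. ∎

### 5.2 The weighted search

**Proposition 5.3.** *Fix $\eta\in(0,1/2]$. There are $c,C_1,k_0,T_0$ with the following property. Suppose that integers $k$ and $T\ge T_0$ satisfy*
$$k_0\le k\le cT,\qquad e^{(1+\eta)T}C_1^k\le K/L^3.$$
*Let $i=\lfloor e^{T/(1+\eta)}\rfloor$, and let $\mathcal O_i$ be the component of the root in the observed part of $\mathcal G_i$. Then, for all $n$,*
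$$\mathbb P(1\notin\mathcal A_K)\le\mathbb P(|\mathcal O_i|<k)+e^{-ckT}.$$

*Proof.* We may assume $n>K/L^3$. Take $1/q=\lceil1/q_0\rceil$. If $T_0$ is large, the algorithm tries the triple $(1/q,k,T)$. We show that the root has $\operatorname{dist}\le2k$, and that at most $e^{(1+\eta)T}C_1^k$ vertices do.

**Step 1: the root is close.** If $|\mathcal O_i|\ge k$, choose a connected set $U\subset\mathcal O_i$ of size $k$ containing the root, measurably with respect to $\mathcal F_i$. For $r\in[k]$, apply Proposition 5.1 to each $r$-element subset of $U$, at time $\lfloor\exp(Tk/(r(1+\eta)))\rfloor\ge i$. Except with probability $2^ke^{-ckT}$, every such subset contains a vertex of rank at most $e^{Tk/r}$. This conclusion is automatic when $n\le e^{Tk/r}$.

The $r$-th largest rank in $U$ is therefore at most $e^{Tk/r}$. In particular, $U$ contains a vertex of rank at most $e^T$. The total cost of $U$ is at most
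$$k+\sum_{r=1}^k\log(k/r)\le2k.$$
Hence $\operatorname{dist}(1)\le2k$.

**Step 2: few vertices are close.** By Corollary 5.2, except with probability $e^{-ckT}$, every vertex satisfies
$$\log w\le2\max(T,\log R(w)).\tag{5.2}$$
Call a sequence of distinct vertices $u_0,\dots,u_s$ *cheap* if
$$s<2k\qquad\text{and}\qquad\prod_{l=0}^s\max\Big(1,\frac{\log u_l}{2T}\Big)\le e^{2k}.$$
This is a deterministic property, and subpaths inherit it. Under (5.2), every path of cost at most $2k$ is cheap, and every vertex of rank at most $e^T$ has index at most $e^{2T}$.

Apply Lemma 3.2 with
$$\gamma(y)=\frac\eta5\max\Big(1,\frac y{2T}\Big)^{-2},\qquad\varphi(\infty)=\frac{4\eta T}5.$$
Along a cheap sequence, $\prod_l\gamma(\log u_l)^{-\beta-2}\le C^k$. Iterating the lemma shows that, from any starting vertex,
$$\sum_{\text{cheap sequences}}\ \prod_{l=1}^sC\omega(u_{l-1},u_l)\le C_1^ke^{4\eta T/5}.\tag{5.3}$$

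Let $N_z$ be the number of vertices reached from $z$ by a cheap path in $\mathcal G_{n'}$, and put $t=3T^2$. Given $t$ such vertices, build a tree from $z$ by adding, for each in turn, the part of its path after the last visit to the current tree. The tree has at most $2kt$ vertices and degrees at most $2t$. By (3.4) and (5.3),
$$\mathbb EN_z^t\le\big(Ckt^{1+\beta}C_1^ke^{4\eta T/5}\big)^t.$$
For large $T$, Markov's inequality gives $\mathbb P(N_z>C_1^ke^{\eta T})\le e^{-3T^2}$. So $N_z\le C_1^ke^{\eta T}$ for all $z\le e^{2T}$, except with probability $e^{-T^2}$. At most $e^T$ vertices have rank at most $e^T$, and the required count follows. ∎

## 6. All edges observed: Proof of Theorem 2.2

### 6.1 Lower bounds

Assume (A3). We begin with a symmetry argument that holds for every $p$.

**Lemma 6.1.** *Condition on $\mathcal G_N$ and its observed part. Let $V\subset[N]$ contain the root. Suppose that every permutation of $V$ preserves the observed part of $\mathcal G_N$ and, unless $f$ is constant, the degrees in $\mathcal G_N$. Then for $n\ge N$, an algorithm with budget $K\le|V|/2$ fails with conditional probability at least $1/2$.*

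*Proof.* The later evolution depends on $\mathcal G_N$ only through the weights $f(d_u(N))$. So the conditional law of the snapshot, before relabeling, is invariant under permutations of $V$. Since the labels are uniformly random, all vertices of $V$ are returned with the same probability. This probability is at most $K/|V|$. ∎

*Lower bound in (iii).* Let $N=2K+1$. By (3.1), with probability at least $e^{-CN\log N}$ we have $m_2=\dots=m_N=m_-$ and all slots of $3,\dots,N$ have target $2$. Lemma 6.1 then applies with $V=[N]\setminus\{2\}$. Thus
$$K^*(\varepsilon)\ge\frac{c\log(1/\varepsilon)}{\log\log(1/\varepsilon)}.\qquad∎$$

For (ii) we hide the root at the end of a path, as [BDL17] did for the uniform attachment tree.

**Lemma 6.2.** *If $\mu:=\mathbb P(M=1)>0$, then for $K\ge2$ and all large $n$, every algorithm with budget $K$ fails with probability at least $\exp(-C\log^2K)$.*

*Proof.* From a randomly labeled copy of $\mathcal G_N$ one can simulate $\mathcal S_n$ for any $n\ge N$. It therefore suffices to treat algorithms that see $\mathcal G_N$, for one suitable $N$. By averaging, we may take the algorithm to be deterministic.

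**Step 1: many short paths.** Fix integers $b$ and $D$, chosen below. Generation $0$ is $\{2\}$ if $m_2=1$, and is empty otherwise. For $g\ge1$, generation $g$ consists of the vertices $j\in(2b^{g-1},2b^g]$ with $m_j=1$ whose target $u$ lies in generation $g-1$ and satisfies $d_u(j-1)\le D$. Let $Z_g$ be its size.

Membership of $u$ in generation $g-1$ is known at time $u$, and it implies $2b^g/u\le b^2$. By Lemma 3.1(i), we can choose $D=D(b)$ so that $d_u(2b^g)\le D$ with conditional probability at least $1/2$. By (3.1), $u$ then has at least $c\log b$ children in generation $g$ on average, where $c$ does not depend on $b$. For large $b$ we obtain $\mathbb EZ_g\ge\mu2^g$.

Let $s$ be minimal with $\mu2^s\ge2K$, and put $N=2b^s$. Both $s$ and $\log N$ are $O(\log K)$. Since $Z_s\le N$, we have $\mathbb P(Z_s>K)\ge1/N$.

**Step 2: reversing a path.** A *history* consists of the out-degrees, the targets and the random labeling. In a history with $Z_s>K$, choose a vertex $u_s$ of generation $s$ that the algorithm does not return. Let $u_s,u_{s-1},\dots,u_0=2,1$ be its path to the root.

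Form a new history in which these $s+2$ vertices arrive first, in this order, each joined to its predecessor by one edge. The other vertices follow in their original order, with their original targets. All vertices keep their labels. The labeled graph is unchanged and the root is now $u_s$, so the algorithm fails on the new history.

We compare the probabilities of the two histories.

- The out-degrees contribute the same factor.
- In the new history, each slot on the path has probability at least $c/s$.
- Consider a slot off the path, and let $u_g$ be the last path vertex born before it in the old history. In the new history, $u_{g+1},\dots,u_s$ are already present, with degrees at most $2$. If $g<s$, the degree of $u_g$ is larger by one, and its old value is at most $D$. All other degrees agree.

So the denominator of each slot off the path grows by at most $Cs$. The numerators change in at most $Ds$ slots, each time by a bounded factor. The ratio of the new probability to the old one is thus at least
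$$(c/s)^s\,e^{-Cs}\prod_{j\le N}(1+Cs/j)^{-m}\ge e^{-Cs^2}.$$

A new history arises from at most $N^s$ old ones, because the old arrival times of $u_1,\dots,u_s$ determine the old history. The failure probability is therefore at least $N^{-s-1}e^{-Cs^2}\ge\exp(-C\log^2K)$. ∎

### 6.2 Upper bounds

*Proof of (i) and (ii).* It suffices to treat large $K$. In Proposition 5.3 take $\eta=1/2$, $T=\lfloor L/3\rfloor$ and $k=\lfloor c'T\rfloor$, where $c'\le c$ is so small that $C_1^{c'}\le e$. Then
$$e^{3T/2}C_1^k\le K^{5/6}\le K/L^3.$$
Since $p=1$, we have $|\mathcal O_i|=i\ge k$. The failure probability is at most $e^{-ckT}\le\exp(-c\log^2K)$. This proves (i), and with Lemma 6.2 it proves (ii). ∎

*Upper bound in (iii).* Call three vertices a *knot* if they span four edges, of which each vertex meets at least two. When all $m_j\ge2$, the set $\{1,2,3\}$ is a knot. The algorithm returns all vertices that lie in knots of the snapshot, provided there are at most $K$ of them. It cannot fail when $3\le n\le K$, so let $n>K$.

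Count the sequences of $t$ knots in which each knot contains a *new* vertex, meaning one outside the earlier knots. If more than $K\ge6t$ vertices lie in knots, there are at least $(K/6)^t$ such sequences.

To bound their expected number, keep from each knot those of its four edges that meet a new vertex, and apply Lemma 3.1(ii). The degree factor is at most $(4t)^{8\beta t}$. For each knot there are at most $Ct^2$ choices of old vertices and edge pattern.

Note that $\omega(u,v)\le C\max(u,v)^{-9/10}$. The largest new vertex meets at least two edges, and any two vertices together meet all four. So the kept edges of a knot have total weight at most $C\prod x^{-6/5}$, where the product runs over its new vertices. This is summable, so the expected number of sequences is at most $(Ct^{2+8\beta})^t$.

Markov's inequality with $t=\lfloor cK^{1/(2+8\beta)}\rfloor$ bounds the failure probability by $Ce^{-t}$. Hence $K^*(\varepsilon)\le C(\log(1/\varepsilon))^{2+8\beta}$ for small $\varepsilon$. ∎

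## 7. Missing edges: Proof of Theorem 2.3

*Proof of (i).* Apply Proposition 5.3 with $\eta=1/2$, $T=\lfloor L/3\rfloor$ and $k=\lceil k_0\rceil$. If $|\mathcal O_i|<k$, then the root has fewer than $km$ observed edges in $\mathcal G_i$. Vertex $j+1$ sends it an observed edge with conditional probability at least $c/j$. By (3.2), $\mathbb P(|\mathcal O_i|<k)\le Ci^{-c}$. ∎

For (ii), assume (A3). From now on $m_{j+1}$ is revealed when vertex $j+1$ arrives.

### 7.1 The Malthusian clock

For a slot $e$, let $F(e)$ be the total weight of its possible targets just before it attaches. Let $\Lambda_j=\sum1/F(e)$, where the sum runs over the slots of vertices $3,\dots,j$. Deterministically, $\Lambda_j\le m\log j$.

**Lemma 7.1.** *For each fixed $\eta>0$,*
$$\mathbb P\big(|\lambda^*\Lambda_j-\log j|>\eta\log j\big)\le C\exp(-c\log^3j).$$

*Proof.* The function $\chi=\chi_{\lambda^*}$ satisfies
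$$f(d)\big(1+\chi(d+1)-\chi(d)\big)=\lambda^*\chi(d).$$
Let $\Phi_l=\sum_{u\le l}\chi(d_u(l))$. Since $c\le\chi(d)\le Cd$, we have $\Phi_l\asymp l$.

By the identity above, a slot $e$ changes the current value $\Phi$ of this sum by an amount with conditional mean $\lambda^*\Phi/F(e)-1$. The new vertex then adds $\chi(m_{l+1})$, and $\chi(m_{l+1})-m_{l+1}$ has mean zero by (1.1). If the degrees at time $l$ are at most $D_l$, all these changes are $O(D_l)$. Taylor's formula then gives
$$\log\Phi_{l+1}-\log\Phi_l=\lambda^*(\Lambda_{l+1}-\Lambda_l)+\xi_{l+1}+O(D_l^2/l^2),$$
where $\xi_{l+1}$ is a martingale difference of size $O(D_l/l)$. Set $\xi_{l+1}=0$ when the degree bound fails.

Sum from $s=\lceil j^{\eta'}\rceil$, for a small $\eta'>0$. By Lemma 3.1(i) and Azuma's inequality,
$$|\lambda^*(\Lambda_j-\Lambda_s)-\log(j/s)|\le C$$
except with probability $C\exp(-c\log^3s)$. Since $\Lambda_s\le m\log s$, the lemma follows when $\eta'$ is small enough. ∎

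### 7.2 Lower bound

Choose $d_*\ge m_-$ with $f(d_*)=f_*$. Let $I_d(j)$ be the number of vertices of $\mathcal G_j$ that have degree $d$ and no observed edge.

**Lemma 7.2.** *For each fixed $d\ge m_-$ there is $c_d>0$ with $\mathbb P(I_d(j)<c_dj)\le Ce^{-cj}$.*

*Proof.* The increments of $I_d$ are bounded by $m+1$. For large $l$, their conditional mean at time $l$ is at least
$$c-CI_d(l)/l\quad\text{if }d=m_-,\qquad\quad cI_{d-1}(l)/l-CI_d(l)/l\quad\text{if }d>m_-.$$
The first gain comes from a new vertex with $m_-$ unobserved slots. The second comes from an unobserved first slot that hits a vertex counted by $I_{d-1}$, while the other slots avoid this vertex.

By induction on $d$, outside an event of probability $Ce^{-cj}$, the gain term is at least a constant $c'\in(0,1)$ for all $l\in[j/2,j]$. Take $\sigma>0$ small and put $c_d=c'\sigma/4$. If $I_d(j)<c_dj$, then $I_d(l)\le(m+2)\sigma j$ throughout $[(1-\sigma)j,j]$, so the drift there is at least $c'/2$. Yet $I_d$ increases by less than $c'\sigma j/4$ over this interval. By Azuma's inequality, this has probability at most $Ce^{-cj}$. ∎

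Say that the root is *hidden* if it has no observed edge and, in the case $f(d)\to\infty$, has degree $d_*$. Fix a large $j_1\ge2\kappa$. Let $B_N$ be the event that the root is hidden at all times from $j_1$ to $N$. Then $\mathbb P(B_{j_1})>0$.

While the root is hidden, a slot $e$ ends this state with conditional probability exactly $\kappa/F(e)$. Therefore
$$\mathbf 1_{B_N}\prod_e\big(1-\kappa/F(e)\big)^{-1}$$
is a martingale, where the product runs over the slots of $j_1+1,\dots,N$. The product is at most $Ce^{\kappa\Lambda_N}\le CN^{\kappa m}$. Taking expectations and using Lemma 7.1 gives, for each fixed $\eta>0$ and large $N$,
$$\mathbb P(B_N)\ge cN^{-(1+\eta)\kappa/\lambda^*}.$$

Take $N=\lceil2K/c_{d_*}\rceil$. By Lemma 7.2, a bound of the same form holds for $B_N\cap\{I_{d_*}(N)\ge2K\}$. On this event, Lemma 6.1 applies to the set consisting of the root and the vertices counted by $I_{d_*}(N)$. So for all $n\ge N$, every algorithm with budget $K$ fails with probability at least $cK^{-(1+\eta)\kappa/\lambda^*}$. Since $\eta$ is arbitrary,
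$$K^*(\varepsilon)\ge\varepsilon^{-\lambda^*/\kappa+o(1)}.$$

### 7.3 Upper bound

Fix $\eta\in(0,1/8)$. Apply Proposition 5.3 with $T=\lfloor(1-2\eta)L\rfloor$, and with a constant $k$ so large that $e^{-ckT}\le K^{-\kappa/\lambda^*}$. Its hypotheses hold for large $K$, and $i\ge K^{1-4\eta}$. It remains to bound the probability that the root has fewer than $km$ observed edges in $\mathcal G_i$.

Choose $d_1$ such that $pf(d)\ge\kappa$ for all $d\ge d_1$, taking $d_1=1$ if $f\equiv1$. Let $Y_j$ count the slots of $3,\dots,j$ that hit the root and either are observed or find it with degree less than $d_1$. Each slot $e$ increases this count with conditional probability at least $\kappa/F(e)$. Hence
$$\eta^{Y_j}\exp\big((1-\eta)\kappa\Lambda_j\big)$$
is a supermartingale starting from $1$.

If the root has fewer than $km$ observed edges, then $Y_i\le d_1+km$. By Markov's inequality and Lemma 7.1,
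$$\mathbb P(|\mathcal O_i|<k)\le\eta^{-d_1-km}\,i^{-(1-\eta)^2\kappa/\lambda^*}+C\exp(-c\log^3i).$$
It follows that
$$\sup_n\mathbb P(1\notin\mathcal A_K)\le CK^{-(1-6\eta)\kappa/\lambda^*}.$$
Since $\eta$ is arbitrary, this completes the proof of Theorem 2.3. ∎
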